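# Droplet nucleation and the phase boundaries of harmonically trapped spin-1 Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the phase boundaries of a harmonically trapped spin-1 condensate from matching upper and lower bounds on the Gross–Pitaevskii energy, without a profile ansatz. For antiferromagnetic interactions and large particle number $N$, we prove that the $m=0$ component takes over the trap centre in a first-order transition. In a quasi-one-dimensional trap its population jumps from exactly zero to order $N^{2/3}$. The critical quadratic Zeeman field contains a term of order $N^{1/3}$ in addition to the universal $N^{2/3}$ term. We determine the coefficients, both at fixed linear Zeeman field and at fixed magnetisation, and obtain the corresponding laws in two and three dimensions. We also locate the critical endpoint of the ferromagnetic–antiferromagnetic boundary. For ferromagnetic interactions, the phase-matched state separates the polar and ferromagnetic states at every $N$.

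## I. Introduction

Optical traps leave the spin of a Bose–Einstein condensate free, and spin domains were among the first structures seen in them [2]. For a uniform spin-1 gas, the ground state is known throughout the plane of the linear and quadratic Zeeman fields $(p,q)$ [2,3]. In a trap, different spin states can prevail at different densities, and the walls between them cost kinetic energy.

Satapathy, Kanjilal and Bhattacharyay [1] recently estimated the quasi-one-dimensional phase diagram by comparing polynomial-times-Gaussian trial states. Their boundaries collapse when $p$ and $q$ are scaled by $N^{2/3}$. They also report a tilted ferromagnetic–antiferromagnetic boundary at $q>0$ and, for ferromagnetic interactions, a direct polar–ferromagnetic transition. A comparison of trial states gives only upper bounds on the energy, so it cannot certify these features.

Other approaches have settled parts of the problem. Matuszewski [4] found the shell structure in the local density approximation (LDA). Jiménez-García *et al.* [5] observed a central $m=0$ domain, noted that the LDA threshold omits the wall energy, and computed the Gross–Pitaevskii threshold numerically. Lin and Chern [6] proved that, in three dimensions at fixed magnetisation, the $m=0$ component appears at a positive critical field. Chern, Chou and Shieh [7] derived the sharp-interface limit in a box. To our knowledge, neither the order of the trapped transition nor its size dependence beyond the LDA has been derived.

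Our main result, Theorem 2, gives both. The transition is first order at every sufficiently large $N$, and its position and strength scale as follows.

| Dimension | LDA threshold | Shift of the threshold | Jump in the number of $m=0$ atoms |
|---|---|---|---|
| 1 | $N^{2/3}$ | $N^{1/3}$ | $N^{2/3}$ |
| 2 | $N^{1/2}$ | $N^{1/6}$ | $N^{2/3}$ |
| 3 | $N^{2/5}$ | $N^{2/15}$ | $N^{3/5}$ |

The coefficients are explicit in terms of one $N$-independent wall tension. The mechanism is related to droplet condensation in uniform systems [8,9], and we estimate wall energies by the geodesic method of Modica and Baldo [10]. The trap adds a further energy, whose competition with the compressibility depends on the dimension. We also show that the tilted boundary and the direct transition of Ref. [1] are absent from the Gross–Pitaevskii theory.

Section II sets up the mean-field problem. Section III proves the energy bounds, and Section IV turns them into phase boundaries for both signs of the spin interaction.

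## II. Mean-field theory

We use oscillator units in dimension $d=1,2,3$, with $V=|x|^2/2$. A ground state minimises

$$
\int\Big[\tfrac12|\nabla\psi|^2+V|\psi|^2+\sum_m(-pm+qm^2)|\psi_m|^2+\tfrac{\lambda_0}{2}|\psi|^4+\tfrac{\lambda_1}{2}|\mathbf F|^2\Big]
$$

at $\int|\psi|^2=N$. Here $\lambda_0>0$, and by symmetry we take $p>0$. Define

$$
M=\int(1-V)_+,\qquad \lambda_0N=M\mu^{1+d/2},
$$

$$
\varepsilon=\frac1\mu,\qquad P=\frac p\mu,\qquad Q=\frac q\mu,\qquad \gamma=\frac{\lambda_1}{\lambda_0},\qquad g=1+\gamma>0 .
$$

We measure lengths in units of $\sqrt\mu$ and densities in units of $\mu/\lambda_0$. Minimising over the phases leaves non-negative amplitudes $u=(u_1,u_0,u_{-1})$ [6,7]. Write $n=|u|^2$, $n_0=u_0^2$, $s=n-n_0$ and $f=u_1^2-u_{-1}^2$. Up to a factor and an additive constant, the energy is

$$
\mathcal E_Q[u]=\int\Big[\tfrac{\varepsilon^2}{2}|\nabla u|^2+Vn+\tfrac12n^2+\tfrac\gamma2|\mathbf F|^2-Pf-Qn_0\Big],\qquad \int n=M, \tag{1}
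$$

where $|\mathbf F|^2=f^2+2n_0(u_1-\operatorname{sgn}(\gamma)u_{-1})^2$. The particle number enters only through $\varepsilon$. For $d=1$ we have $\mu\propto N^{2/3}$, so the collapse found in Ref. [1] corresponds to $\varepsilon\to0$.

We consider two ensembles. In ensemble I, $P$ is given. In ensemble II, the magnetisation $\int f=\mathcal M\in(0,M)$ is also fixed. We write $\mathcal N=\int n_0$, so the fraction of $m=0$ atoms is $\mathcal N/M$.

We use standard consequences of the compactness provided by the trap (see Ref. [6]). Ground states exist and solve the Gross–Pitaevskii equations. Ground states at converging parameter values have a subsequence converging to a ground state.

Until Section IV B we assume $\gamma>0$. The local grand potential, with chemical potential $a$ for $m=\pm1$ and $b$ for $m=0$, is

$$
w=\tfrac12n^2+\tfrac\gamma2|\mathbf F|^2-Pf-as-bn_0 .
$$

Its minimum over states with $n_0=0$ is $-\Pi$, where

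$$
\Pi(a,P)=\frac{(a+P)_+^2}{2g}+\frac{(\gamma a-P)_+^2}{2\gamma g}. \tag{2}
$$

The minimiser $\bar u$ has $\bar s=\partial_a\Pi$ and $\bar f=\partial_P\Pi$. It is the vacuum for $a\le-P$ and ferromagnetic (F) for $-P<a\le P/\gamma$. For $a>P/\gamma$ it is antiferromagnetic (AF), with $\bar s=a$ and $\bar f=P/\gamma$.

The polar state has pressure $b_+^2/2$, and we set

$$
D=\tfrac12b_+^2-\Pi .
$$

For $a>-P$, the polar state is favoured ($D>0$) exactly when $b-a>h(a)$, where $h(a)=\sqrt{2\Pi}-a$. The function $h$ decreases strictly from $h(-P)=P$ to $0$, and $h(P/\gamma)=P/(1+\sqrt g)$.

## III. Variational method

### A. An exact decomposition of the energy

Let $t=n_0/n$, $y=f/s$ and $z=1-\sqrt{1-y^2}$, with ratios set to zero when their denominators vanish. Since $(u_1-u_{-1})^2=sz$ and $2z=y^2+z^2$, we have $|\mathbf F|^2=nsy^2+n_0sz^2$. Hence

$$
w+\Pi=G-tD,\qquad G=(1-t)\,X(n,ny)+t\,Y(n)+\tfrac\gamma2n_0sz^2, \tag{3}
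$$

where

$$
X(n,f)=\tfrac12n^2+\tfrac\gamma2f^2-Pf-an+\Pi,\qquad Y(n)=\tfrac12n^2-bn+\tfrac12b_+^2 .
$$

On the convex cone $|f|\le n$, the quadratic $X$ has minimum zero at $(\bar s,\bar f)$. Therefore

$$
G\ge\tfrac12(1-t)(n-\bar s)^2+\tfrac12t(n-b_+)^2\ge\tfrac12t(1-t)(b_+-\bar s)^2 . \tag{4}
$$

Thus $G$ is non-negative and vanishes in both pure phases. The preference for one phase over the other is linear in the polar fraction $t$.

Now introduce multipliers $\xi=(a,P')$. In ensemble I we keep $P'=P$, so $\xi$ has one free component. Evaluate $G$ and $D$ at the local parameters $a(x)=a-V$, $b(x)=a+Q-V$ and $P'$. For every admissible $u$ and every $\xi$ with $P'>0$,

$$
\mathcal E_Q[u]=\Lambda(\xi)+\int\Big[\tfrac{\varepsilon^2}{2}|\nabla u|^2+G_\xi-tD_\xi\Big], \tag{5}
$$

where

$$
\Lambda(\xi)=aM+(P'-P)\mathcal M-\int\Pi(a-V,P').
$$

### B. The reference state

The function $\Lambda$ is concave and $C^2$. In ensemble I its maximiser $a_*$ solves

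$$
(a_*+P)^{1+d/2}+\gamma(a_*-P/\gamma)_+^{1+d/2}=g .
$$

The corresponding profile $\bar u(x)$ has an AF core exactly when $P<P_T$, where

$$
P_T=\gamma\nu_0/g,\qquad \nu_0=g^{2/(d+2)} .
$$

Its magnetisation increases strictly from $0$ to $M$ as $P$ runs over $(0,P_T)$. In ensemble II the term $-P\int f$ is constant, and we choose the $P$ for which $\bar u$ has magnetisation $\mathcal M$. In both ensembles the maximiser is then $\xi_*=(a_*,P)$, and we write $\Lambda_*=\Lambda(\xi_*)$.

The polar state coexists with $\bar u$ at the trap centre when $Q$ equals

$$
Q_0(P)=h(a_*)=\begin{cases}\sqrt{a_*^2+P^2/\gamma}-a_*,&P\le P_T,\\[2pt] P-\nu_0(1-g^{-1/2}),&P\ge P_T.\end{cases} \tag{6}
$$

Let $s_*$ and $f_*$ be the central values of $\bar s$ and $\bar f$. The coexisting polar density and the density jump are

$$
b_*=a_*+Q_0=\sqrt{s_*^2+\gamma f_*^2},\qquad j=b_*-s_*>0 .
$$

Put $\mathbf j=j$ in ensemble I and $\mathbf j=(j,-f_*)$ in ensemble II. Let $\chi$ be minus the Hessian of $\Lambda$ at $\xi_*$, and define $J=\mathbf j\cdot\chi^{-1}\mathbf j$. If $\Omega_1$ and $\Omega_2$ are the volumes of the cloud $\{V<a_*+P\}$ and of the AF core $\{V<a_*-P/\gamma\}$, Eq. (2) gives

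$$
J_{\rm I}=\frac{g\,j^2}{\Omega_1+\gamma\Omega_2},\qquad
J_{\rm II}=\frac{(j-\gamma f_*)^2}{g\,\Omega_1}+\frac{\gamma(j+f_*)^2}{g\,\Omega_2}. \tag{7}
$$

Let $W(u)$ be $w+\Pi$ at $x=0$, $\xi=\xi_*$, $Q=Q_0$. By Eq. (3), this quartic polynomial is non-negative and has exactly two zeros in the octant $u_m\ge0$, namely $u_M=\bar u(0)$ and $u_P=(0,\sqrt{b_*},0)$. The wall tension is

$$
\sigma=\inf\int\sqrt{2W}\,|du|>0, \tag{8}
$$

where the infimum is over paths in the octant joining $u_M$ to $u_P$.

We need two properties of $D$. First, with $\alpha=\xi-\xi_*$ and $\delta=Q-Q_0$, Taylor expansion near the centre gives

$$
D_\xi=b_*\delta+\mathbf j\cdot\alpha-jV+O(\delta^2+|\alpha|^2+V^2). \tag{9}
$$

Second, for each fixed $r>0$ and sufficiently small $\alpha$ and $\delta$, there is $c>0$ such that

$$
D_\xi\le0\quad\text{and}\quad G_\xi-tD_\xi\ge c\,n_0\qquad\text{for }|x|\ge r. \tag{10}
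$$

Indeed, where $b(x)\le-(P-Q_0)/2<0$, we have $D=-\Pi\le0$ and $G\ge|b|n_0$. The remaining points lie in a compact subset of the cloud that excludes the centre. There $D\le-c$ because $h$ is strictly decreasing, and $n_0\le C(t+tY)$.

### C. The energy of a polar droplet

Let $\omega$ be the volume of the unit ball. We use the length and energy scales

$$
R=\varepsilon^{1/2}\ \ (d=1),\qquad R=\varepsilon^{1/3}\ \ (d=2,3),\qquad e=\varepsilon R^{d-1}.
$$

They satisfy $\varepsilon^2|\ln\varepsilon|\ll e\ll R^d$ and $R^{2d}=O(e)$. Define the excess energy $\mathcal X[u]=\mathcal E_{Q_0}[u]-\Lambda_*$. Then

$$
\mathcal E_{Q_0+\delta}[u]-\Lambda_*=\mathcal X-\delta\mathcal N .
$$

We will show that a droplet of radius $\rho R$ and volume $v=\omega(\rho R)^d$ costs

$$
\varepsilon\sigma\,d\omega(\rho R)^{d-1}+\tfrac12Jv^2+j\int_{|x|<\rho R}V=e\,[H(\rho)+o(1)]. \tag{11}
$$

The three terms come from the wall, the compression of the rest of the cloud, and the trap. Explicitly, $H(0)=0$, and for $\rho>0$

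$$
H(\rho)=\begin{cases}2\sigma+2J\rho^2,&d=1,\\ 2\pi\sigma\rho+\frac\pi4(j+2\pi J)\rho^4,&d=2,\\ 4\pi\sigma\rho^2+\frac{2\pi}5j\rho^5,&d=3.\end{cases}
$$

**Lemma 1.** *Let $\varepsilon\to0$.*

*(a) For each $\rho\ge0$ and $\kappa>0$ there are admissible states with $\mathcal N/(b_*\omega R^d)\to\rho^d$ and $\limsup\mathcal X/e\le H(\rho)+\kappa$. For $\rho=0$ one can take $n_0\equiv0$ and $\mathcal X=O(\varepsilon^2|\ln\varepsilon|)$.*

*(b) Any admissible states with $\mathcal X=O(e)$ and $\mathcal N/(b_*\omega R^d)\to\rho^d$ satisfy $\liminf\mathcal X/e\ge H(\rho)$.*

*(c) Ground states at $Q=Q_0+O(\varepsilon/R)$ satisfy $\mathcal N=O(R^d)$ and $\mathcal X=O(e)$.*

In the proofs of (a) and (b) we take $Q=Q_0$, $v=\omega(\rho R)^d$ and $\xi=\xi_*+\alpha$ with $\alpha=-\chi^{-1}\mathbf j\,v$. Then

$$
\mathbf j\cdot\alpha=-Jv,\qquad \Lambda(\xi)-\Lambda_*=-\tfrac12Jv^2+o(e). \tag{12}
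$$

**Proof of (a).** Take a nearly minimal path in Eq. (8), and parametrise it with speed $(2W+\kappa')^{1/2}$ for small $\kappa'$. This gives a profile $U$ on a fixed interval $[0,L]$, running from $u_P$ to $u_M$, with $\int(\frac12|U'|^2+W)$ arbitrarily close to $\sigma$.

We build the trial state in three regions.

- For $|x|<\rho R$, take $u=(0,\sqrt{b(x)},0)$. Here $G_\xi=0$, and the kinetic energy is $O(\varepsilon^2)$. By Eq. (9), the contribution to the integral in Eq. (5) is $Jv^2+j\int_{|x|<\rho R}V+o(e)$.
- In the next shell, of width $(L+2)\varepsilon$, use $U$ on the length scale $\varepsilon$. Join it linearly to the neighbouring regions over a width $\varepsilon$ at each end. The mismatches tend to zero, and $G_\xi-tD_\xi=W+o(1)$. The shell therefore contributes the wall term in Eq. (11), up to an arbitrarily small multiple of $e$.
- Outside, take $u_m=(\bar u_m-\varepsilon^2)_+$, with $\bar u$ evaluated at $\xi$. Each $\bar u_m^2$ is Lipschitz and radially non-increasing, so $\int|\nabla u_m|^2=O(|\ln\varepsilon|)$. This region contributes $O(\varepsilon^2|\ln\varepsilon|)$.

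The droplet changes the constrained quantities by $\mathbf jv+o(v)$. The shift of multipliers changes them by $\chi\alpha+o(v)=-\mathbf jv+o(v)$. We remove the remaining error by multiplying $u_1$, and in ensemble II also $u_{-1}$, by factors $1+\theta$ with $\theta=o(v)$.

Outside the shell, $u_m\partial w/\partial u_m=O(\varepsilon^2)$. The rescaling therefore changes the integral in Eq. (5) by $O(|\theta|e+\theta^2)=o(e)$. Adding Eq. (12) gives Eq. (11). For $\rho=0$, use the outer profile everywhere, with $\theta=O(\varepsilon^2)$. ∎

**Proof of (b).** At $\xi_*$ we have $D\le0$ everywhere, so Eq. (5) gives

$$
\mathcal X=\int\Big[\tfrac{\varepsilon^2}{2}|\nabla u|^2+G+t|D|\Big]=O(e). \tag{13}
$$

This settles $\rho=0$. Now let $\rho>0$, fix a small $\kappa>0$, and let $B_r$ be a small fixed ball about the origin.

*Polar volume.* In $B_r$, Eq. (4) gives $t(n-b)^2\le2G$, and hence $t\le C(n_0+G)$. Thus $\int_{B_r}t=O(R^d)$, and the Cauchy–Schwarz inequality gives $\int_{B_r}t|n-b|=o(R^d)$.

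By Eqs. (9) and (13), $\int_{B_r}t|b-b_*|=\int_{B_r}tV=O(e)$. By Eq. (10), $\int_{|x|>r}n_0=O(e)$. Since $n_0=tn$, these estimates give

$$
\int_{B_r}t=v+o(R^d),\qquad \int_{B_r\setminus B_{r/2}}t=O(e). \tag{14}
$$

*Wall energy.* Let $\Phi(u)$ be the distance from $u_M$ in the metric $\sqrt{2W}\,|du|$. Let $\varphi$ be $(\Phi-\kappa)/(\sigma-2\kappa)$, truncated to $[0,1]$. Choose a neighbourhood of $u_M$ on which $\varphi=0$ and $t<\frac12$, and a neighbourhood of $u_P$ on which $\varphi=1$ and $t>\frac12$.

Outside these neighbourhoods, $W\ge c(1+n)$. In $B_r$ we also have $|G_\xi-W|\le(Cr^2+o(1))(1+n)$. So for $r$ small enough, $G_\xi\ge(1-\kappa)W$ outside the neighbourhoods, and the same holds for $G$. Inside them, $\nabla\varphi(u)=0$. Using $|\nabla\Phi(u)|\le\sqrt{2W}\,|\nabla u|$, we obtain throughout $B_r$

$$
\tfrac{\varepsilon^2}{2}|\nabla u|^2+G_\xi\ge(1-\kappa)(\sigma-2\kappa)\,\varepsilon|\nabla\varphi(u)|. \tag{15}
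$$

The part of $B_r$ where $u$ lies outside the neighbourhoods has measure $O(e)$, by Eq. (13). On the rest, Eq. (4) gives $|t-\varphi|\le2t(1-t)\le CG$. With Eq. (14), it follows that

$$
|\{\varphi(u)=1\}\cap B_{r/2}|=v+o(R^d),\qquad \int_{B_r\setminus B_{r/2}}\varphi(u)=O(e).
$$

Multiply $\varphi(u)$ by a fixed cutoff that equals one on $B_{r/2}$ and vanishes outside $B_r$. The coarea formula and the isoperimetric inequality, applied to this product, give

$$
\int_{B_r}|\nabla\varphi(u)|\ge(1-o(1))\,d\omega(\rho R)^{d-1}. \tag{16}
$$

For $d=1$, this says that the product rises to one and returns to zero.

*Bulk energy.* Among functions $0\le t\le1$ with a given integral, $\int tV$ is smallest for the indicator of a centred ball. Equations (9), (12) and (14) therefore give

$$
-\int_{B_r}tD_\xi\ge Jv^2+(j-Cr^2)\int_{|x|<\rho R}V-o(e). \tag{17}
$$

Insert Eqs. (12) and (15)–(17) into Eq. (5). The region outside $B_r$ contributes non-negatively by Eq. (10). Letting $\varepsilon\to0$, then $r\to0$, then $\kappa\to0$ proves (b). ∎

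**Proof of (c).** Suppose $|\delta|\le T\varepsilon/R$, and put $\delta'=(T+1)\varepsilon/R$. We apply Eq. (5) at $Q_0+\delta'$.

For $d\le2$, lower $a$ by $C\delta'$ with $C$ large. Equations (9) and (10) then give $D_\xi\le0$ everywhere, while $\Lambda(\xi)\ge\Lambda_*-O(\delta'^2)$. For $d=3$, keep $\xi=\xi_*$ and use $\int D_+=O(\delta'^{5/2})$. In each case, every admissible state satisfies $\mathcal X-\delta'\mathcal N\ge-Ce$.

By (a), a ground state satisfies $\mathcal X-\delta\mathcal N\le o(e)$. Subtracting gives $\mathcal N=O(R^d)$, and then $\mathcal X=O(e)$. ∎

In ensemble I, these proofs also apply when $P$ depends on $\varepsilon$ and has a positive limit. One evaluates $\xi_*$, $Q_0$ and $\Lambda_*$ at the current $P$, and $W$ and $H$ at the limit. The results below are therefore locally uniform in $P>0$, including at $P_T$.

## IV. Phase boundaries from the variational bounds

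### A. Condensates with $\lambda_1>0$

#### 1. The universal phase diagram

We first justify the LDA shell structure of Ref. [4] and give its boundaries in the $(p,q)$ plane.

**Theorem 1.** *In ensemble I, as $\varepsilon\to0$ at fixed $(P,Q)$, the ground-state densities converge in $L^1$ to concentric shells with the following order.*

| Region | Shells, from the centre outwards |
|---|---|
| $Q\le Q_0$, $P\ge P_T$ | F |
| $Q\le Q_0$, $P<P_T$ | AF, F |
| $Q_0<Q<P/(1+\sqrt g)$ | polar, AF, F |
| $Q_0<Q<P$ and $Q\ge P/(1+\sqrt g)$ | polar, F |
| $Q\ge P$ | polar |

**Proof.** Consider the profile that is polar where $D>0$ and equals $\bar u$ elsewhere. Its mass is continuous and increasing in $a$, so we can choose $a$ to make it $M$.

Add and subtract $\int D_+$ in Eq. (5). The potential becomes $G-tD+D_+\ge0$, and for almost every $x$ it vanishes only at this profile. Smooth approximations of the profile, used as trial states, show that the integral of this potential tends to zero for ground states. It grows like $n^2$ at large $n$ and like $Vn$ at large $|x|$, so the densities converge.

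For $0<Q<P$, the polar region is the set where $a(x)>h^{-1}(Q)$. It is non-empty exactly when $Q>h(a_*)$. An AF shell surrounds it exactly when $Q<h(P/\gamma)$. For $Q\le0$ the polar state is never favoured. For $Q\ge P$ it is favoured wherever the density is non-zero. ∎

For small $P$, Eq. (6) gives the parabola $Q_0\simeq P^2/2\gamma$. In the universal limit, this parabola marks the onset of a polar core. The purely polar state begins only at $q=p$.

#### 2. The onset of the polar core

Define

$$
\tau_c=\min_{\rho>0}\frac{H(\rho)}{b_*\omega\rho^d}.
$$

The minimum is attained at a single radius $\rho_c$, and elementary calculus gives the following values.

| $d$ | $\rho_c$ | $\tau_c$ |
|---|---|---|
| 1 | $(\sigma/J)^{1/2}$ | $2\sqrt{\sigma J}/b_*$ |
| 2 | $[4\sigma/(j+2\pi J)]^{1/3}$ | $3\sigma/(b_*\rho_c)$ |
| 3 | $(5\sigma/j)^{1/3}$ | $9\sigma/(2b_*\rho_c)$ |

Put $\mathcal N_c=b_*\omega(\rho_cR)^d$.

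**Theorem 2.** *Fix $\gamma>0$, and fix either $P>0$ in ensemble I or $\mathcal M\in(0,M)$ in ensemble II. For all sufficiently large $N$, there is a first-order transition at $q_c=\mu Q_c$, where*

$$
q_c=\mu Q_0+(\tau_c+o(1))\times\begin{cases}\mu^{1/2},&d=1,\\ \mu^{1/3},&d=2,3.\end{cases} \tag{18}
$$

*At $q_c$ there are two ground states $u^\mp$, with*

$$
\mathcal N^-=o(\mathcal N_c),\qquad \mathcal N^+=(1+o(1))\,\mathcal N_c .
$$

*All ground states have $\mathcal N\le\mathcal N^-$ for $q<q_c$, and $\mathcal N\ge\mathcal N^+$ for $q>q_c$. For $d=1$, $\mathcal N^-=0$ exactly.*

**Proof.** Consider ground states at $Q=Q_0+\tau_\varepsilon\varepsilon/R$, with $\tau_\varepsilon\to\tau$. By Lemma 1(c), $\mathcal N/(b_*\omega R^d)$ converges along a subsequence to some $\rho^d$. By parts (a) and (b), $\rho$ minimises

$$
H(\rho)-\tau b_*\omega\rho^d\qquad\text{over }\rho\ge0 .
$$

For $\tau<\tau_c$, the only minimiser is $0$. For $\tau=\tau_c$, the minimisers are $0$ and $\rho_c$. For $\tau>\tau_c$, every minimiser is at least $\rho_c$.

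Let $u$ and $u'$ be ground states at $Q<Q'$. Adding their two minimality inequalities gives $\mathcal N[u]\le\mathcal N[u']$. Define $Q_c$ as the supremum of those $Q$ at which some ground state has $\mathcal N\le\mathcal N_c/2$. Applying the preceding paragraph with $\tau=\tau_c\pm\kappa$, for arbitrary $\kappa>0$, gives Eq. (18).

At fixed $\varepsilon$, let $Q$ approach $Q_c$ from below and from above. Compactness yields ground states $u^\mp$ at $Q_c$ with $\mathcal N^-\le\mathcal N_c/2\le\mathcal N^+$. The case $\tau=\tau_c$ then forces $\mathcal N^-/\mathcal N_c\to0$ and $\mathcal N^+/\mathcal N_c\to1$. Monotonicity gives the statements for $q\ne q_c$.

The derivative of the ground-state energy with respect to $Q$ is $-\mathcal N$, so it jumps at $Q_c$. The exact vanishing of $\mathcal N^-$ for $d=1$ is proved in Appendix A. ∎

For example, take the quasi-one-dimensional geometry of Ref. [1], where $\mu=(3\lambda_0N/4\sqrt2)^{2/3}$. For $P\ge P_T$, Eq. (18) reads

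$$
q_c=p-(1-g^{-1/2})\Big[g^{2/3}\mu-2^{1/4}g^{1/3}\sqrt{\sigma\mu}\,\Big]+o(\sqrt\mu).
$$

The $N^{2/3}$ collapse of this boundary thus has a relative correction of order $N^{-1/3}$.

#### 3. The ferromagnetic–antiferromagnetic boundary

Neither the F nor the AF state contains $m=0$ atoms, so their energy difference is independent of $q$. Their common boundary is therefore horizontal at every $N$, and it can be located exactly.

Let $(\eta,0,0)$ be the lowest F state, with chemical potential $\nu$ for its scalar problem. Set

$$
L=-\tfrac{\varepsilon^2}{2}\nabla^2+V+g\eta^2-\nu .
$$

Since $L\eta=0$ and $\eta>0$, we have $L\ge0$. For states with $u_0=0$, expanding Eq. (1) gives

$$
\mathcal E[u]-\mathcal E[{\rm F}]=\langle u_1,Lu_1\rangle+\langle u_{-1},(L+2P-2\gamma\eta^2)u_{-1}\rangle+\int\Big[\tfrac12(n-\eta^2)^2+\tfrac\gamma2(f-\eta^2)^2\Big].
$$

The last integral is of fourth order for a small admixture of $u_{-1}$. Hence F is the lowest of these states exactly when

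$$
P\ge P_*=-\tfrac12\inf\operatorname{spec}(L-2\gamma\eta^2).
$$

At $P=P_*$ the squares make F the only minimiser, so the F–AF transition is continuous.

Evaluating $L\eta=0$ at the maximum of $\eta$ gives $\eta^2\le\nu/g$. Assume $\gamma\le1$, which includes sodium. Using $L\ge0$ for one bound and the oscillator ground state as a test function for the other, we find

$$
\gamma\nu/g-d\varepsilon/4\le P_*\le\gamma\nu/g .
$$

Let $E$ and $K$ be the total and kinetic energies of the scalar problem. The virial theorem gives $(d+2)\nu M=(d+4)E-4K$. The Thomas–Fermi profile obeys the same relation with $K=0$. The trial state of Lemma 1(a) gives $0\le K\le E-E_{\rm TF}=O(\varepsilon^2|\ln\varepsilon|)$. Therefore $\nu=\nu_0+O(\varepsilon^2|\ln\varepsilon|)$ and $P_*=P_T+O(\varepsilon)$.

Since $Q_0$ is Lipschitz in $P$, Theorem 2 at $P=P_*$ gives the endpoint of this boundary.

**Corollary.** *For $d=1$, $0<\gamma\le1$ and large $N$, the F–AF boundary is exactly horizontal until it meets the first-order line at the critical endpoint*

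$$
p_e=\gamma g^{-1/3}\mu+O(1),\qquad q_e=(\sqrt g-1)g^{-1/3}\mu+\big(\tau_c(P_T)+o(1)\big)\sqrt\mu .
$$

### B. Condensates with $\lambda_1<0$

For $-1<\gamma<0$ in ensemble I, completing squares locates both boundaries at every $N$. Let $(0,\phi,0)$ be the lowest polar state, with chemical potential $\nu_P$ for its scalar problem. Define

$$
L_0=-\tfrac{\varepsilon^2}{2}\nabla^2+V+\phi^2-\nu_P\ge0,\qquad
\mathcal H=L_0-\begin{pmatrix}|\gamma|\phi^2+P&|\gamma|\phi^2\\ |\gamma|\phi^2&|\gamma|\phi^2-P\end{pmatrix},
$$

and put $Q_{\rm pol}=-\inf\operatorname{spec}\mathcal H$.

**Theorem 3.** *The F state is a ground state exactly when $Q\le P$. The polar state is a ground state exactly when $Q\ge Q_{\rm pol}$. In between, every ground state is phase-matched, with all three components occupied. Moreover,*

$$
\bar k+\sqrt{\bar k^2+P^2}\le Q_{\rm pol}\le k+\sqrt{k^2+P^2}, \tag{19}
$$

*where $\bar k=|\gamma|\int\phi^4/M$ and $k=|\gamma|\max\phi^2$.*

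**Proof.** With $A=u_0^2-2u_1u_{-1}$, the interaction energy density is $\frac g2n^2+\frac{|\gamma|}2A^2$. For $Q\le P$, the F spinor minimises both this and the Zeeman energy at given $n$. Also $|\nabla u|\ge|\nabla\sqrt n|$, so F is a ground state.

For $Q>P$, rotate the F state through an angle $\beta$. Only the Zeeman energy per atom changes, becoming $-P\cos\beta+\frac Q2(1+\cos^2\beta)$. This is lower for small $\beta\ne0$.

For the polar state, put $\mathbf u=(u_1,u_{-1})$ and use $n-A=(u_1+u_{-1})^2$. Then

$$
\mathcal E[u]-\mathcal E[{\rm polar}]=\langle u_0,L_0u_0\rangle+\langle\mathbf u,(\mathcal H+Q)\mathbf u\rangle+\int\Big[\tfrac g2(n-\phi^2)^2+\tfrac{|\gamma|}2(A-\phi^2)^2\Big].
$$

This is non-negative when $Q\ge Q_{\rm pol}$. Otherwise, a small admixture of the lowest eigenfunction of $\mathcal H$ makes it negative, since the last integral is of fourth order.

Now let $P<Q<Q_{\rm pol}$. A state with $u_0=0$ has at least the energy of F, so a ground state has $u_0\not\equiv0$. The maximum principle gives $u_0>0$. If one of $u_{\pm1}$ vanished identically, its Gross–Pitaevskii equation would give $u_0^2u_{\mp1}=0$. The state would then be polar, which is excluded. With all three components present, minimising over the phases requires zero relative phase.

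Testing $\mathcal H$ on $\phi$ times a constant vector gives the lower bound in Eq. (19). Using $L_0\ge0$ and diagonalising the matrix pointwise gives the upper bound. ∎

Equation (19) implies $Q_{\rm pol}-P>\bar k>0$. The phase-matched window therefore stays open for every $p$ and $N$, and there is no direct polar–ferromagnetic transition.

## V. Discussion

The $N^{2/3}$ scaling of Ref. [1] is the leading term of a large-$N$ expansion. For antiferromagnetic interactions, the limiting diagram has five regions. The LDA lets the polar core grow continuously from zero size, whereas in the full Gross–Pitaevskii theory it appears by a jump.

Equation (11) explains the dependence on dimension. In one dimension, the critical droplet balances its walls against the compression of the whole cloud. In three dimensions, it balances its wall against the trap. In two dimensions, all three energies contribute.

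The results have definite limits. All statements concern the mean-field ground state. Theorem 2 is asymptotic at fixed $\gamma$, and its error terms are not uniform as $\gamma\to0$, so we do not claim quantitative accuracy for small sodium clouds. For $d=2,3$ we prove that the $m=0$ population below the jump is $o(\mathcal N_c)$, but not that it is zero. We have also not derived the finite-size correction to the line $q=p$ for $\lambda_1>0$.

## Appendix A: Exact vanishing of the $m=0$ component in one dimension

Let $d=1$, and consider ground states with $Q-Q_0=O(\sqrt\varepsilon)$ and $\mathcal N=o(\sqrt\varepsilon)$. Lemma 1(a) gives

$$
\mathcal X\le(Q-Q_0)\mathcal N+O(\varepsilon^2|\ln\varepsilon|)=o(\varepsilon).
$$

By Eq. (13), $\varepsilon^2\int|u'|^2=o(\varepsilon)$. The Cauchy–Schwarz inequality then shows that $u$ varies by $o(1)$ on every interval of length $\varepsilon$, uniformly in position.

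At $\xi_*$ and $Q_0$, the function $w+\Pi$ of $(x,u)$ vanishes only on the graph of $\bar u$ and at the isolated point $(0,u_P)$. It is continuous, and it is at least $n^2/2$ at large $|x|$. It is therefore bounded below by a positive constant at any fixed distance from this zero set.

If $(x,u(x))$ were at such a distance somewhere, an interval of length $\varepsilon$ would contribute at least $c\varepsilon$ to $\mathcal X$. This is impossible. The graph of $u$ is connected and $u\to0$ at infinity, so it cannot reach the isolated point either. Hence $u\to\bar u$ uniformly.

Test the equation for $u_1$, and in ensemble II also that for $u_{-1}$, against a fixed smooth function supported near the centre. The kinetic term is $O(\varepsilon^2)$ after integration by parts. It follows that the Lagrange multipliers converge to $\xi_*$.

The equation for $u_0$ is

$$
-\tfrac{\varepsilon^2}{2}u_0''+\mathcal U u_0=0,\qquad \mathcal U=V+n+\gamma(u_1-u_{-1})^2-a-Q .
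$$

The potential $\mathcal U$ converges uniformly to $\bar s+\gamma(\bar u_1-\bar u_{-1})^2-b(x)$. In the F shell this limit equals $P-Q_0>0$, and outside the cloud it is at least as large. In the AF core, if there is one, it equals

$$
\gamma\Big(a(x)-\sqrt{a(x)^2-P^2/\gamma^2}\Big)-Q_0\ \ge\ \frac{P^2}{2\gamma a_*}-Q_0>0,
$$

where the last inequality follows from Eq. (6).

Thus $\mathcal U>0$ everywhere for small $\varepsilon$. Multiplying the equation by $u_0$ and integrating gives $u_0\equiv0$. ∎
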